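\documentclass{article}
\usepackage{fullpage, amsmath, amsthm, amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}

\newcommand{\ex}[1]{\mathbb{E}\left[ #1 \right]}
\newcommand{\pr}[1]{\mathbb{P}\left[ #1 \right]}
\newcommand{\norm}[1]{\left\| #1 \right\|}
\newcommand{\snorm}[1]{\left\| #1 \right\|_\star}
\newcommand{\eps}{\varepsilon}
\newcommand{\zo}{\{0,1\}}
\newcommand{\R}{\mathbb{R}}

\title{Pseudorandomness for Permutation Branching Programs\\ via a Single-Layer Inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Reingold, Steinke, and Vadhan (RANDOM 2013) showed that a seed of $O(\log^2 n)$ bits suffices to fool constant-width permutation branching programs that read their $n$ input bits in an unknown order. We give a short proof of their theorem, including its dependence on the width $w$ and the error $\eps$. The proof yields the smaller seed length $O(w \log(w) \log(nw/\eps) \log(w\log(n)/\eps))$.

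Earlier proofs first bound the Fourier growth of the program and then convert that bound into a generator. We bound the error of a pseudorandom restriction directly, by one induction on the length of the program. The induction uses a norm in which the two error terms produced by a layer combine by a maximum instead of a sum. The only outside result we need is the standard construction of almost $k$-wise independent bits.
\end{abstract}

\section{Introduction} \label{SectionIntroduction}

It is a long-standing problem to fool space-bounded computation with an explicit generator of seed length $O(\log n)$. Nisan's generator~\cite{Nisan} achieves $O(\log^2 n)$, but it relies on knowing the order in which its output is read, and it can fail when that order changes~\cite{Tzur}. Asking for generators that work in every order has therefore been a useful way to look for other techniques.

Reingold, Steinke, and Vadhan~\cite{RSV} gave such a generator, with seed length $O(\log^2 n)$, for permutation branching programs of constant width. Their proof rests on a bound on \emph{Fourier growth}, and so do the later proofs of their theorem that we know of. In this paper we give a direct argument, which uses nothing about the program beyond an elementary inequality for two permutation matrices.

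\subsection{The Model and Earlier Proofs}

An \textbf{oblivious, read-once branching program} of length $n$ and width $w$ has a state in $[w]=\{1,\ldots,w\}$. It visits its $n$ input bits in a fixed order, and at each step applies one of two maps $[w]\to[w]$, selected by the current bit. The maps may vary from step to step. It is a \textbf{permutation branching program} if all of them are bijections. The program is \textbf{ordered} if it visits the bits in the order $1,\ldots,n$; otherwise the order is arbitrary and unknown to the generator.

The earlier proofs have two stages. The first shows that the Fourier coefficients of degree $k$ have total magnitude at most $\mathrm{poly}(w)^k$. This is derived by induction on $k$ from the weight lemma of Braverman, Rao, Raz, and Yehudayoff~\cite{BRRY}, which is in turn proved by a potential argument. The bound is $(2w^2)^k$ in~\cite{RSV}, and Lee, Pyne, and Vadhan~\cite{LPV} sharpened it to $(w-1)^k$. The second stage turns this bound into a generator, in one of three ways.
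\begin{itemize}
\item Reingold et al.~\cite{RSV} show that a pseudorandom restriction is likely to leave little Fourier mass at degrees $k,\ldots,2k-1$ in all subprograms at once. Another induction extends this to higher degrees, after which a small-bias distribution fools the restricted program. A Chernoff bound for limited independence controls the recursion.

\item Forbes and Kelley~\cite{FK} group the Fourier coefficients by the layer at which they reach degree $k$, and estimate the second moment of each group. This alone gives seed length $O(\log^3 n)$, even for general oblivious, read-once programs of polynomial width. To reach $O(\log^2 n)$ for permutation programs, one passes to small-bias distributions and uses the first stage to bound the low-degree terms and the cross terms (Lee and Viola~\cite{LV} use this combination). The resulting seed length is $O(\log(w)\log(n)\log(nw/\eps))$.

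\item Chattopadhyay, Hatami, Hosseini, and Lovett~\cite{CHHL} use the first stage to obtain a generator with outputs in $[-1,1]^n$. They take these outputs as the steps of a random walk, prove that the walk polarizes towards $\{\pm1\}^n$, and round. For constant width the seed length is $O(\log(n/\eps)\log(\log(n)/\eps))$.
\end{itemize}
The last two routes are the simplest that we know in the literature.

\subsection{Our Results and Techniques}

We give a new proof of the following theorem.

\begin{theorem}[Main Result; {\cite[Theorems 1.1 and 6.1]{RSV}}] \label{TheoremIntro}
Oblivious, read-once, permutation branching programs of length $n$ and width $w$, in any order, are fooled with error $\eps$ by an explicit generator whose seed length and space complexity are
$$O\big(w^2 \log(w) \log(n) \log(nw/\eps) + w^4 \log^2(w/\eps)\big).$$
\end{theorem}

The generator repeatedly assigns pseudorandom values to about a $1/w$ fraction of the coordinates. We record one round as a vector $Z\in\{-1,0,1\}^n$, where $0$ means that the coordinate is left uniformly random. The program is a product of matrices $B[z]=\prod_i (A_i+z_iD_i)$, and the task is to show that $\ex{B[Z]}\approx B[0]$.

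Expanding the last factor splits the error into two terms, $MA_n+M'D_n$. Here $M$ is the error for the shorter program, and $M'$ is the error for the shorter program multiplied by $z_n$. We exhibit a norm, depending only on $w$, in which every layer satisfies
$$\snorm{MA+M'D}\leq\max\big\{\snorm{M},\ w\snorm{M'}\big\}.$$
We can therefore keep expanding and follow only the worse of the two terms, losing a factor of $w$ whenever we pick up a variable. If the layers run out, a single monomial remains, and $Z$ fools it. If we first collect $k$ variables, we stop, since their product is nonzero with probability only $O((2w)^{-k})$. In both cases the error is $O(2^{-k})$.

This one induction replaces both stages of the earlier proofs. No sum over Fourier coefficients or over layers is ever formed. Consequently we need no bound on Fourier growth, no second moment or Parseval identity, and no analysis of a random walk.

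Several ingredients come from earlier work. The generator is essentially that of~\cite{RSV}, which follows the iterated restrictions of Ajtai and Wigderson~\cite{AW} and Gopalan et al.~\cite{GMRTV}. Our norm is the potential function of Braverman et al.~\cite{BRRY} with one dummy state added, and inequality~\eqref{EqDrop} below is the single-layer step in their weight lemma; we prove it in one line. The loss of $\mathrm{poly}(w)$ per variable is the same as in the inductions of~\cite{RSV,LPV}. Stopping the expansion at degree $k$, and ending the generator with a constant string, follow Forbes and Kelley~\cite{FK}. Comparing $\ex{B[Z]}$ with $B[0]$ is the viewpoint of~\cite{CHHL}. For ordered programs and a different generator, Cohen, Doron, and Goldgraber~\cite{CDG} also prevent error from accumulating, using program-dependent seminorms built from the weight of~\cite{BRRY}. Our contribution is to recast the potential as a fixed operator norm obeying the displayed inequality, and to run the induction on the error itself.

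\subsection{Organization}

Section~\ref{SectionPreliminaries} fixes notation and defines the norm. Section~\ref{SectionLayer} proves the inequality for one layer, and Section~\ref{SectionRestrictions} applies it to one round of the generator. Section~\ref{SectionPRG} combines the rounds and proves Theorem~\ref{TheoremIntro}. Section~\ref{SectionConclusion} lists some remaining questions.

\section{Preliminaries} \label{SectionPreliminaries}

Throughout, $n,w\geq 2$ and $\eps\in(0,1)$. Input bits are written as signs, and $U$ is uniform on $\{\pm1\}^n$. For $z\in\R^n$ and $S\subseteq[n]$ we write $z_S=\prod_{i\in S}z_i$, with $z_\emptyset=1$.

\subsection{Branching Programs}

A \textbf{permutation layer} is a pair of matrices
$$(A,D)=\left(\frac{P+Q}{2},\frac{P-Q}{2}\right),$$
where $P$ and $Q$ are $w\times w$ permutation matrices. Thus $A+zD$ equals $P$ for $z=1$ and $Q$ for $z=-1$. An \textbf{ordered permutation branching program} is a product
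$$B[z]=(A_1+z_1D_1)(A_2+z_2D_2)\cdots(A_n+z_nD_n)$$
in which each $(A_i,D_i)$ is a permutation layer. We write $B_{1\cdots m}[z]$ for the product of the first $m$ factors, which is the identity matrix $I$ when $m=0$. A \textbf{permutation branching program} is a function $z\mapsto B[z_{\pi(1)},\ldots,z_{\pi(n)}]$, where $B$ is ordered and $\pi$ is any permutation of $[n]$.

For $x\in\{\pm1\}^n$, the $(a,b)$ entry of $B[x]$ indicates whether the input $x$ leads from state $a$ to state $b$. If $a$ is the start state and $v\in\zo^w$ marks the accepting states, then the output of the program is $(B[x]v)_a$.

A \textbf{restriction} is a vector $z\in\{-1,0,1\}^n$. Each variable occurs in just one factor, so $B[z]$ is the expectation of $B$ when the zeros of $z$ are replaced by independent uniform signs. In particular, $B[0]=\ex{B[U]}$.

\subsection{Norms}

For a column vector $v\in\R^w$, set $v_0=0$ and define
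$$\snorm{v}:=\frac12\sum_{a,b=0}^{w}|v_a-v_b|=\norm{v}_1+\sum_{1\leq a<b\leq w}|v_a-v_b|.$$
This is a norm, it is invariant under permuting the coordinates, and
\begin{equation} \label{EqCompare}
\norm{v}_1\leq\snorm{v}\leq w\norm{v}_1.
\end{equation}
For a $w\times w$ matrix $M$, let $\snorm{M}:=\max_{v\neq0}\snorm{Mv}/\snorm{v}$ be the associated \textbf{operator norm}. If $z$ is a restriction, then each factor of $B[z]$ is a permutation matrix or an average of two. Hence
\begin{equation} \label{EqContract}
\snorm{B[z]}\leq1
\end{equation}
for every permutation branching program $B$, of any length, and every restriction $z$.

\subsection{Limited Independence}

A random string in $\zo^N$ is \textbf{$\delta$-almost $\ell$-wise independent} if every set of at most $\ell$ of its bits is within statistical distance $\delta$ of uniform. We use the following result without proof.

\begin{fact}[\cite{NN,AGHP}] \label{FactIndependence}
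For all $N\geq4$, $\ell\geq1$, and $\delta\in(0,1)$, there is an explicit generator that samples a $\delta$-almost $\ell$-wise independent string in $\zo^N$ from $O(\ell+\log(1/\delta)+\log\log N)$ random bits, using space $O(\ell+\log(N/\delta))$.
\end{fact}

\section{Analysis of a Single Layer} \label{SectionLayer}

\begin{lemma} \label{LemmaLayer}
Let $(A,D)$ be a permutation layer. Then, for all $w\times w$ matrices $M$ and $M'$,
$$\snorm{MA+M'D}\leq\max\big\{\snorm{M},\ w\snorm{M'}\big\}.$$
\end{lemma}

\begin{proof}
Fix $v\in\R^w$, and let $x=(A+D)v$ and $y=(A-D)v$. Indices range over $\{0,\ldots,w\}$, with $x_0=y_0=0$. Both $x$ and $y$ are rearrangements of $v$, so $\frac12\sum_{a,b}|x_a-y_b|=\snorm{v}$. The terms with $a=b$ contribute $\frac12\norm{x-y}_1=\norm{Dv}_1$ to this quantity. Since $Av=(x+y)/2$,
\begin{equation} \label{EqDrop}
\snorm{Av}=\frac14\sum_{a\neq b}\big|(x_a-y_b)-(x_b-y_a)\big|\leq\frac12\sum_{a\neq b}|x_a-y_b|=\snorm{v}-\norm{Dv}_1.
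\end{equation}
Let $c$ be the maximum in the statement. By \eqref{EqCompare} and \eqref{EqDrop},
$$\snorm{MAv+M'Dv}\leq c\snorm{Av}+\frac{c}{w}\snorm{Dv}\leq c\big(\snorm{Av}+\norm{Dv}_1\big)\leq c\snorm{v},$$
as required.
\end{proof}

\section{Pseudorandom Restrictions} \label{SectionRestrictions}

A random restriction preserves the expectation of the program as soon as its short monomials are nearly unbiased and it rarely assigns all of $k$ given coordinates.

\begin{theorem}[Main Lemma] \label{TheoremMainLemma}
Let $k\geq1$ be an integer and $\eta\geq0$. Let $Z$ be a random restriction such that
\begin{itemize}
\item[(i)] $|\ex{Z_S}|\leq\eta$ whenever $0<|S|<k$, and
\item[(ii)] $\pr{Z_S\neq0}\leq\eta$ whenever $|S|=k$.
\end{itemize}
Then every length-$n$, width-$w$ permutation branching program $B$ satisfies
$$\snorm{\ex{B[Z]}-B[0]}\leq\eta w^k.$$
\end{theorem}

\begin{proof}
The hypotheses are unaffected by permuting the coordinates of $Z$, so we may take $B$ to be ordered. For $0\leq m\leq n$ and $S\subseteq\{m+1,\ldots,n\}$ with $|S|\leq k$, define
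$$F_{m,S}(z):=z_S\,B_{1\cdots m}[z]\qquad\text{and}\qquad\Delta_{m,S}:=\ex{F_{m,S}(Z)}-F_{m,S}(0).$$
Note that $F_{m,S}(0)=0$ when $S$ is nonempty. We prove by induction on $m$ that, for all such $S$,
$$\snorm{\Delta_{m,S}}\leq\eta w^{k-|S|}.$$
The theorem is the case $m=n$, $S=\emptyset$.

If $|S|=k$, then \eqref{EqContract} and (ii) give $\snorm{\Delta_{m,S}}\leq\pr{Z_S\neq0}\leq\eta$, whatever the value of $m$. So let $|S|<k$. For $m=0$ we have $\Delta_{0,\emptyset}=0$, and $\Delta_{0,S}=\ex{Z_S}I$ for nonempty $S$, so the claim follows from (i). For $m\geq1$, expanding the last factor gives $F_{m,S}=F_{m-1,S}\,A_m+F_{m-1,S\cup\{m\}}\,D_m$, and hence
$$\Delta_{m,S}=\Delta_{m-1,S}\,A_m+\Delta_{m-1,S\cup\{m\}}\,D_m.$$
By Lemma~\ref{LemmaLayer} and the induction hypothesis,
$$\snorm{\Delta_{m,S}}\leq\max\big\{\eta w^{k-|S|},\ w\cdot\eta w^{k-|S|-1}\big\}=\eta w^{k-|S|},$$
which completes the induction.
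\end{proof}

Each hypothesis involves at most $k$ coordinates at a time, so limited independence is enough to meet them.

\begin{lemma} \label{LemmaOneStep}
For every integer $k\geq1$, there is a random restriction $Z$ that can be sampled from $O(k\log w+\log\log n)$ random bits in space $O(k\log w+\log n)$ and satisfies
$$\pr{Z_i\neq0}\geq\frac1{8w}\qquad\text{and}\qquad\snorm{\ex{B[Z]}-B[0]}\leq2^{1-k}$$
for all $i\in[n]$ and all length-$n$, width-$w$ permutation branching programs $B$.
\end{lemma}

\begin{proof}
Let $d=\lceil\log_2(4w)\rceil$, $p=2^{1-d}$, and $\delta=p^k/2$. Then $1/(4w)\leq p\leq1/(2w)$. Use Fact~\ref{FactIndependence} to sample $nd$ bits that are $\delta$-almost $kd$-wise independent, which has the stated cost, and cut them into $n$ blocks of length $d$. Set $Z_i=1$ if block $i$ is all zeros, $Z_i=-1$ if it is all ones, and $Z_i=0$ otherwise.

Let $0<|S|\leq k$. With truly uniform bits, $Z_S$ would have mean zero and would be nonzero with probability $p^{|S|}$. As $Z_S$ depends on at most $kd$ bits,
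$$|\ex{Z_S}|\leq2\delta\qquad\text{and}\qquad\big|\pr{Z_S\neq0}-p^{|S|}\big|\leq\delta.$$
Thus $\pr{Z_i\neq0}\geq p/2\geq1/(8w)$, and Theorem~\ref{TheoremMainLemma} applies with $\eta=2p^k$. It bounds the error by $2(pw)^k\leq2^{1-k}$.
\end{proof}

\section{The Pseudorandom Generator} \label{SectionPRG}

We can now state the result precisely. As in~\cite{RSV}, the error is measured in the spectral norm $\norm{\cdot}_2$.

\begin{theorem}[Main Result] \label{TheoremPRG}
For all $n,w\geq2$ and $\eps\in(0,1)$, there is an explicit generator $G_{n,w,\eps}:\zo^s\to\{\pm1\}^n$, with seed length and space complexity
$$O\big(w\log(w)\log(nw/\eps)\log(w\log(n)/\eps)\big),$$
whose output $X$ on a uniform seed has the following property. For every length-$n$, width-$w$ permutation branching program $B$, in any order,
$$\norm{\ex{B[X]}-\ex{B[U]}}_2\leq\eps.$$
Moreover, for any start state and set of accepting states, the acceptance probabilities of $B$ on $X$ and on $U$ differ by at most $\eps$.
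\end{theorem}

This implies Theorem~\ref{TheoremIntro}, because
$$\log(nw/\eps)\log(w\log(n)/\eps)\leq\log^2(nw/\eps)\leq2\log^2n+2\log^2(w/\eps).$$

\begin{quote}
\begin{center}\textbf{Algorithm for $G_{n,w,\eps}$.}\end{center}
\begin{itemize}
\item[1.] Set $\gamma=\eps/w^2$, $r=\lceil8w\ln(4n/\gamma)\rceil$, and $k=\lceil\log_2(4r/\gamma)\rceil$.
\item[2.] Sample independent copies $Z^{(1)},\ldots,Z^{(r)}$ of the restriction in Lemma~\ref{LemmaOneStep}.
\item[3.] Output $X$, where $X_i$ is the first nonzero entry of the list $Z^{(1)}_i,\ldots,Z^{(r)}_i,1$.
\end{itemize}
\end{quote}

\begin{proof}[Proof of Theorem~\ref{TheoremPRG}]
For $0\leq j\leq r$, let $Y^{(j)}_i$ be the first nonzero entry of $Z^{(1)}_i,\ldots,Z^{(j)}_i$, or $0$ if there is none. Then $B[Y^{(0)}]=B[0]=\ex{B[U]}$.

Fix $j\geq1$ and condition on $Y^{(j-1)}=y$. Form $B'$ from $B$ as follows: for each $i$ with $y_i\neq0$, replace the layer $(A,D)$ that reads coordinate $i$ by $(A+y_iD,0)$. The latter is a permutation layer whose two permutations coincide, so $B'$ is a permutation branching program. We have $B'[0]=B[y]$ and $B'[Z^{(j)}]=B[Y^{(j)}]$, and $Z^{(j)}$ is independent of $Y^{(j-1)}$. Applying Lemma~\ref{LemmaOneStep} to $B'$ and averaging over $y$ gives
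$$\snorm{\ex{B[Y^{(j)}]}-\ex{B[Y^{(j-1)}]}}\leq2^{1-k}.$$
Next, $X=Y^{(r)}$ unless some coordinate is zero in all $r$ restrictions, which has probability at most $ne^{-r/(8w)}$. By the triangle inequality and \eqref{EqContract}, the matrix $M=\ex{B[X]}-\ex{B[U]}$ therefore satisfies
$$\snorm{M}\leq r2^{1-k}+2ne^{-r/(8w)}\leq\gamma/2+\gamma/2=\gamma.$$
By \eqref{EqCompare}, for every $v\in\R^w$,
$$\norm{Mv}_1\leq\gamma\snorm{v}\leq\gamma w^2\norm{v}_\infty=\eps\norm{v}_\infty.$$
The spectral bound follows from $\norm{\cdot}_\infty\leq\norm{\cdot}_2\leq\norm{\cdot}_1$. Taking $v\in\zo^w$ gives the bound on acceptance probabilities.

Finally, $r=O(w\log(nw/\eps))$ and $k=O(\log(w\log(n)/\eps))$. Since $2^k\geq r\geq\log_2n$, each restriction costs $O(k\log w)$ random bits, and the seed length is $O(rk\log w)$, as claimed. Each $X_i$ is found by running the sampler on the $r$ parts of the seed in turn, so $O(rk\log w)$ also bounds the space.
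\end{proof}

\section{Further Work} \label{SectionConclusion}

Our seed length is nearly linear in $w$, whereas the route through~\cite{FK} is polylogarithmic in $w$ and quadratic in $\log n$. The factor of $w$ comes from Lemma~\ref{LemmaLayer}, which lets us assign only about a $1/w$ fraction of the coordinates per round. Can an equally direct induction handle a constant fraction?

For constant width and error, Theorem~\ref{TheoremPRG} gives seed length $O(\log n\log\log n)$, matching~\cite{CHHL}. Seed length $O(\log n)$ is known for ordered permutation programs~\cite{KNP,CDG} and, in any order, for products over a fixed $p$-group~\cite{LV}. It would be interesting to reach it here, perhaps by sharing randomness between the rounds.

\end{document}
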